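\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\pp}[1]{\par\medskip\noindent\textbf{\emph{#1}}\enspace}

\title{A Tight Approximation Threshold for\\ Convex Cover of Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
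\maketitle

\begin{abstract}
We study the problem of covering an \(n\)-vertex polygon with holes by as
few convex pieces as possible.  Eidenbenz and Widmayer gave an
\(O(\log n)\)-approximation and proved APX-hardness.  We show that their
ratio is optimal up to a constant factor unless
\(\mathrm{NP}=\mathrm{ZPP}\).  Using the Unique Games theorem, we also show
that every constant factor is NP-hard under deterministic reductions, both
for convex pieces and for triangles.  The covering LPs of both problems
have integrality gap \(\Omega(\log n)\).  All three results hold for a
square with congruent axis-parallel square holes.

We follow the method of Elbassioni, Gajjala, and Ray for geometric
stabbing: a gap instance is lifted to a hard constraint system, the
variables are cloned into private blocks of candidates, and each constraint
becomes one geometric object.  A polygon, however, cannot prescribe which
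pieces are allowed or which points need covering.  We prove a realization
theorem that recovers both kinds of control.  It places many flattened
copies of an instance on a grid, where a few shared rectangles cover all
the irrelevant area.  For the logarithmic bound, the clones of a set are
parallel lines, and a slight bending of the plane lets each piece skip any
prescribed points of its line.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let \(P\) be a polygon with \(n\) vertices, possibly with holes.  A
\emph{convex cover} of \(P\) is a finite family of convex polygons, called
\emph{pieces}, whose union is \(P\).  Pieces may overlap, and their
vertices may lie anywhere in \(P\).  The minimum convex cover problem asks
for the least number \(\cc(P)\) of pieces.  Requiring all pieces to be
triangles gives the triangle cover problem, whose optimum is
\(\tc(P)\ge\cc(P)\).

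O'Rourke and Supowit~\cite{OS1983} proved that convex cover is NP-hard for
polygons with holes, and Culberson and Reckhow~\cite{CR1994} removed the
need for holes.  Christ~\cite{Christ2011} proved NP-hardness for triangles,
and Abrahamsen~\cite{Abrahamsen2021} showed that convex cover is
\(\exists\R\)-complete.  Eidenbenz and Widmayer~\cite{EW2003} gave a
polynomial-time \(O(\log n)\)-approximation for convex cover, with or
without holes, and proved APX-hardness.  For polygons without holes,
Browne, Kasthurirangan, Mitchell, and Polishchuk~\cite{BKMP2023} later
obtained a constant factor.  For polygons with holes, APX-hardness has to
our knowledge remained the best inapproximability result.  We prove that
the threshold in this case is \(\Theta(\log n)\).

Other shapes of pieces can behave better.  Kumar and Ramesh~\cite{KR2003}
gave an \(O(\sqrt{\log n})\)-approximation for covering an orthogonal
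polygon with holes by axis-parallel rectangles.  Our hard polygons are
orthogonal, so their guarantee does not extend to convex pieces on the same
inputs unless \(\mathrm{NP}=\mathrm{ZPP}\).

Our starting point is the work of Elbassioni, Gajjala, and
Ray~\cite{EGR2026} on geometric stabbing.  They turn a fixed geometric
integrality gap into a hard problem by combining the strict-CSP framework
of Kumar, Manokaran, Tulsiani, and Vishnoi (KMTV)~\cite{KMTV2011} with the
Unique Games theorem~\cite{OpenAI2026}.  Every resulting variable and
constraint remembers its parent in the gap instance, so the hard problem
can be drawn with translated copies of the original objects.  In their
problems the input lists the objects to be stabbed, and adding one has no
side effect.  In convex cover, every point of the polygon must be covered
and every convex subset may be used.  Holes can forbid unwanted pieces, but
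covering the area around these holes may cost far more than the instance
being encoded.  Most of our geometric work goes into removing this cost.

\paragraph*{Results.}
A \emph{sieve} is an axis-parallel square with congruent axis-parallel
square holes.

\begin{theorem}[Convex cover]
\label{thm:log}
There is a constant \(c>0\) such that, unless
\(\mathrm{NP}=\mathrm{ZPP}\), no polynomial-time algorithm approximates
\(\cc(P)\) within \(\max\{1,c\ln n\}\) on all \(n\)-vertex sieves \(P\).
\end{theorem}

The reduction for Theorem~\ref{thm:log} is randomized.  For constant
factors we have a deterministic reduction, which also covers triangles.

\begin{theorem}[Triangle and convex cover]
\label{thm:constant}
For every fixed \(C>1\), given a sieve \(P\) and a number \(t\), it is
NP-hard to distinguish \(\tc(P)\le t\) from \(\cc(P)>Ct\).  Hence neither
problem has a constant-factor approximation unless
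\(\mathrm P=\mathrm{NP}\).
\end{theorem}

Theorem~\ref{thm:constant} is the only one of our results that depends on
the Unique Games theorem.  Let \(\tc^*(P)\) be the infimum total weight of
finitely many nonnegatively weighted triangles in \(P\) such that every
point of \(P\) receives weight at least one.

\begin{theorem}[Integrality gap]
\label{thm:gap}
For arbitrarily large \(n\), there are \(n\)-vertex sieves with
\(\cc(P)=\Omega(\log n)\cdot\tc^*(P)\).  Thus the covering LPs for convex
pieces and for triangles both have integrality gap \(\Omega(\log n)\).
\end{theorem}

In three dimensions, the logarithmic bound holds even for solids with
trivial topology.

\begin{corollary}[Polyhedra]
\label{cor:polyhedra}
Unless \(\mathrm{NP}=\mathrm{ZPP}\), covering an \(n\)-vertex orthogonal
polyhedron homeomorphic to a ball by the fewest convex polyhedra has no
polynomial-time \(o(\log n)\)-approximation.
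\end{corollary}

\pp{Proof overview.}
All proofs pass through a \emph{blocked system}: blue points that must be
covered, a list of candidate pieces, and red points that make every other
convex set useless.  To turn such a system into a polygon, we flatten it
onto a diagonal and translate it to \(K\) positions.  All red and blue
points then lie on a product grid with fewer than \(K\) horizontal and
vertical lines.  We cut a tiny hole at every grid point that is not blue.
The rectangles between grid lines cover everything except small squares
around the blue points, at a cost of at most one piece per copy.
Flattening keeps the additional holes away from the candidates, and a
progression-free choice of columns lets few grid lines block all visibility
between blue points of different copies.

For Theorems~\ref{thm:constant} and~\ref{thm:gap}, we use a binary version
of a rectangle family of Pach and Tardos~\cite{PT2013}.  A small subfamily
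leaves an uncovered point in half of the columns.  The seed CSP has one
variable selecting rectangles and one expensive variable per column.  After
transfer and cloning, these become translated rectangle families and
vertical segments.

For Theorem~\ref{thm:log}, we keep the cloning and realization steps but
start from general set cover.  Each set is cloned into all lattice lines of
one slope, and each lattice point represents a random element.  A clone
should cover only the points whose elements belong to its parent set.
After the lines are bent into parabolas, the convex hull of these points
contains no other point, and red points stop it from growing.

\pp{Organization.}
Section~\ref{sec:preliminaries} fixes the terminology, and
Section~\ref{sec:realization} proves the realization theorem.
Section~\ref{sec:gap} constructs the integrality gap.
Section~\ref{sec:transfer} states the transfer theorem, which
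Section~\ref{sec:constant} uses to prove Theorem~\ref{thm:constant}.
Section~\ref{sec:log} proves Theorem~\ref{thm:log} and
Corollary~\ref{cor:polyhedra}; it can be read directly after
Section~\ref{sec:realization}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Blocked systems}

We use \([N]=\{1,\ldots,N\}\).  Polygons are closed sets, and input
coordinates are rationals written in binary.  The holes of a polygon have
pairwise disjoint closures that avoid its outer boundary.  Points and
segments count as convex polygons.

A \emph{blocked system} \((B,R,\cQ)\) consists of disjoint finite sets
\(B\ne\varnothing\) and \(R\) of rational points, called blue and red, and a
finite family \(\cQ\) of rational convex polygons, called candidates, such
that
\begin{itemize}
\item[(B1)] no candidate contains a red point;
\item[(B2)] every subset of \(B\) whose convex hull avoids \(R\) is
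contained in a candidate.
\end{itemize}
By (B2), every blue point lies in a candidate.  We write \(\tau\ge1\) for
the least number of candidates covering \(B\), and \(\tau^*\) for the
corresponding fractional optimum.  Both conditions and both optima are
invariant under invertible affine maps.

\subsection{Set cover}

A set cover instance consists of subsets \(A_1,\ldots,A_s\) whose union is
a ground set \(E\).  Its optimum is the least number of these subsets
covering \(E\).  We use the following consequence of the work of Raz and
Safra~\cite{RS1997}; see also Dinur and Steurer~\cite{DS2014}.

\begin{theorem}[Set cover]
\label{thm:set-cover}
There is a constant \(c_0>0\) such that, given a set cover instance and a
positive integer \(t\), it is NP-hard to distinguish optimum at most \(t\)
from optimum greater than \(c_0t\ln(s+|E|)\).
\end{theorem}

\subsection{Strict CSPs}

We need only binary constraints.  A \emph{strict CSP} has a finite alphabet
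\(\Sigma\) with nonnegative rational label costs, and finitely many
variables with nonnegative rational weights of sum one.  Each constraint
has a \emph{scope}, which is an ordered pair of distinct variables, and a
\emph{rule} \(\cR\subseteq\Sigma^2\).  A labeling is feasible if the labels
on every scope form a pair in the corresponding rule.  The goal is to
minimize the weighted sum of label costs.  In an \emph{unweighted} instance
the objective is the plain sum.  A label is \emph{absorbing} if every pair
containing it belongs to every rule.

A solution of the \emph{basic LP} gives each variable a distribution on
\(\Sigma\), and each constraint a distribution on its rule whose marginals
are the distributions of its two variables.  Its value is the weighted sum
of expected label costs.  The solution is \emph{connected} if the support
of every constraint distribution is a connected graph, where two pairs are
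adjacent when they differ in exactly one coordinate.

\section{Realizing Blocked Systems by Polygons}
\label{sec:realization}

\begin{theorem}[Realization]
\label{thm:realization}
Given a blocked system with \(m=|B|+|R|\), one can compute in polynomial
time a positive integer \(K\) and a sieve \(P\) such that
\[
                     K\tau\le\cc(P)\le K(\tau+1).
\]
The number of vertices of \(P\) is bounded by a fixed polynomial in \(m\).
If every candidate has at most four vertices, then also
\(\tc(P)\le6K(\tau+1)\) and \(\tc^*(P)\le6K(\tau^*+1)\).
\end{theorem}

Let \(k\) be the least integer with \((128/81)^k\ge3m^2\), and put
\[
 T=\Bigl\{\sum_{i=0}^{4k-1}d_i3^i:\ d_i\in\{0,2\}\Bigr\},
 \qquad J=8^k,\qquad K=|T|\,J=128^k.
\]
Since \((128/81)^{11}>128\), we have \(K\le128(3m^2)^{11}\).  The average
of two distinct members of \(T\) is an integer in \([0,81^k)\) with a
ternary digit equal to one, so it does not belong to \(T\).  We will use
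\(T\) for the columns of the copies and \(\{0,\ldots,J-1\}\) for their
rows.  Obtaining few visibility blockers from midpoints and
progression-free sets is a known idea; see Matou\v{s}ek~\cite{Matousek2009}.

\subsection{Flattening the system}

Blockers between different columns will be midpoints, and blockers within a
column will divide their segments in another ratio \(\lambda\).  Define
\[
 V=R\cup\{\tfrac12(b+b'):b,b'\in B\},\qquad
 U=R\cup\{(1-\lambda)b+\lambda b':b,b'\in B\}.
\]
Both sets contain \(B\cup R\) and have at most \(m^2\) points.  For
\(b\ne b'\) and \(v\in V\), at most one \(\lambda\) satisfies
\((1-\lambda)b+\lambda b'=v\).  We can therefore choose \(\lambda\), with
\(1/\lambda\) an integer in \([2J,2J+m^4]\), so that
\begin{equation}
                         U\cap V=B\cup R.
\label{eq:intersection}
\end{equation}
Let \(\Omega\) be the convex hull of \(B\), \(R\), and all candidates.  It
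contains \(U\) and \(V\).  Put \(\delta=\lambda/2\), and write \(p_1,p_2\)
for the coordinates of a point \(p\).

\begin{lemma}[Flattening]
\label{lem:flatten}
After applying a polynomial-time computable invertible affine map, we have
\(\Omega\subseteq[0,\delta]^2\), and for all \(u\in U\) and \(v\in V\),
\[
            (u_1,v_2)\in\Omega\quad\Longrightarrow\quad u=v\in B\cup R.
\]
\end{lemma}

\begin{proof}
Choose an integer \(\gamma\) such that \(f(p)=p_1+\gamma p_2\) is injective
on \(U\cup V\).  Each pair of points excludes at most one \(\gamma\), so
polynomially many trials suffice.  Choose a rational \(\xi>0\) such that
\(\xi\) times the height of \(\Omega\) is less than every nonzero
difference of two values of \(f\) on \(U\cup V\), in absolute value.  The
map
\[
                    \Phi(p)=\bigl(f(p),\ f(p)+\xi p_2\bigr)
\]
is invertible.  Suppose \((\Phi(u)_1,\Phi(v)_2)=\Phi(p)\) for some
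\(p\in\Omega\).  Then \(f(p)=f(u)\) and
\(f(u)-f(v)=\xi(v_2-p_2)\).  The choice of \(\xi\) forces \(f(u)=f(v)\).
Thus \(u=v\), and this point lies in \(B\cup R\) by
\eqref{eq:intersection}.  Finally, scale and translate the image into
\([0,\delta]^2\).  These operations act on the two coordinates separately,
so they preserve the implication.
\end{proof}

From now on all symbols refer to the transformed objects.  The formulas for
\(U\) and \(V\) remain valid, since affine maps preserve convex
combinations.

\subsection{The grid}

For \(i\in T\) and \(j\in\{0,\ldots,J-1\}\), \emph{copy \((i,j)\)} is the
translate of the system by the vector \((i,j)\).  The \(K\) copies are
disjoint.  Let \(B^*\) be the set of all their blue points.  With
\(i,j,j'\) ranging over integers, define
\begin{align*}
 X={}&\{i+u_1:\ i\in T,\ u\in U\}\\
     &\cup\{i+v_1:\ 0\le i<81^k,\ i\notin T,\ v\in V\},\\
 Y={}&\{j/2+v_2:\ 0\le j\le2J-2,\ v\in V\}\\
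     &\cup\{j+\lambda(j'-j)+u_2:\ 0\le j<j'<J,\ u\in U\}.
\end{align*}
Since \(2J-1+\binom J2\le J^2=64^k\),
\begin{equation}
 |X|+|Y|+2\le m^2\,81^k+m^2\,64^k+2\le3m^2\,81^k\le K.
\label{eq:few-lines}
\end{equation}
The grid \(X\times Y\) contains the red and blue points of every copy.
Call the points of \(H=(X\times Y)\setminus B^*\) the \emph{hole centers}.
In particular, every red point of a copy is a hole center.

\begin{lemma}
\label{lem:grid}
No candidate of any copy contains a hole center.  Every segment joining
blue points of different copies contains a hole center.
\end{lemma}

\begin{proof}
For \(0\le j<j'<J\) we have \(\lambda\le\lambda(j'-j)<1/2\).  As
\(\delta<\lambda<1/2\), every number in the second part of \(Y\) lies
outside \(\Z+[0,\delta]\).

Consider a grid point in a candidate of copy \((i,j)\).  Its abscissa lies
in \([i,i+\delta]\), so it equals \(i+u_1\) for some \(u\in U\).  Its
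ordinate lies in \([j,j+\delta]\), so it comes from the first part of \(Y\)
and equals \(j+v_2\) for some \(v\in V\).  By Lemma~\ref{lem:flatten}, the
grid point is a red or blue point of this copy.  By (B1) it is blue, which
proves the first assertion.

Now take blue points \(b+(i,j)\) and \(b'+(i',j')\) of different copies.
If \(i\ne i'\), their midpoint is
\[
             \Bigl(\frac{i+i'}2,\frac{j+j'}2\Bigr)+\frac{b+b'}2 .
\]
Its coordinates belong to the second part of \(X\) and the first part of
\(Y\).  It is not in \(B^*\), because the integer \((i+i')/2\) is not in
\(T\).  If \(i=i'\), we may assume \(j<j'\).  The segment then contains
\[
             \bigl(i,\ j+\lambda(j'-j)\bigr)+(1-\lambda)b+\lambda b'.
\]
The coordinates of this point belong to the first part of \(X\) and the
second part of \(Y\).  Its ordinate is outside \(\Z+[0,\delta]\), so it is
not in \(B^*\).
\end{proof}

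\subsection{The polygon}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Choose a rational \(\rho\in(0,1/2)\) such that \(2\rho\) is less than each
of the following: the distance between two distinct members of \(X\), the
distance between two distinct members of \(Y\), and the
\(\ell_\infty\)-distance between a hole center and a candidate of a copy.
The last distances are positive by Lemma~\ref{lem:grid} and can be computed
by linear programming.  Put \(S=[-\rho,\rho]^2\).  Let \(P\) be the square
\([-1,81^k+1]^2\) with the interior of \(h+S\)removed for every \(h\in H\).  This is a sieve with at most \(4+4K^2\)
vertices, and its coordinates have polynomial bit length.

For the lower bound, consider a convex subset of \(P\).  It contains no
hole center.  By Lemma~\ref{lem:grid}, its blue points all belong to one
copy.  Their convex hull avoids the red points of that copy, so by (B2)
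they lie in one of its candidates.  Each copy therefore needs at least
\(\tau\) pieces, and no piece serves two copies.

For the upper bound, delete from the outer square the open vertical bands
\((x-\rho,x+\rho)\times\R\), \(x\in X\).  This leaves \(|X|+1\) rectangles
contained in \(P\).  The horizontal bands around \(Y\) similarly leave
\(|Y|+1\) rectangles.  By \eqref{eq:few-lines}, there are at most \(K\) of
these \emph{background rectangles}.  A point of \(P\) that they miss lies
in the interior of \(g+S\) for a grid point \(g\), and then \(g\in B^*\).

If \(Q\) is a candidate of a copy, the Minkowski sum \(Q+S\) lies in the
outer square and avoids every hole, by the choice of \(\rho\).  It contains
\(g+S\) for each blue point \(g\in Q\).  Thus the background rectangles,
together with the sums \(Q+S\) for an optimal cover in every copy, form a
convex cover of size at most \(K+K\tau\).  The same construction turns an
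optimal fractional cover into one of weight at most \(K+K\tau^*\).  If
\(Q\) has at most four vertices, then \(Q+S\) has at most eight and is a
union of at most six triangles.  This gives the last two bounds.
\end{proof}

\section{Integrality Gap for Convex Cover}
\label{sec:gap}

For a binary word \(\sigma\) of length \(k\), let \(I(\sigma)\) be the
closed interval with left endpoint \(\sum_{i=1}^k2\sigma_i3^{-i}\) and
length \(3^{-k}\).  Thus \(I(\sigma0)\) and \(I(\sigma1)\) are the outer
thirds of \(I(\sigma)\).

Fix \(d\ge2\).  Let \(\cD\) be the family of the \(N=d2^d\) rectangles
\[
 D_{k,w}=I(w_1\cdots w_k)\times I(w_dw_{d-1}\cdots w_k),
 \qquad k\in[d],\quad w\in\{0,1\}^d.
\]
We call \(k\) the \emph{level} of \(D_{k,w}\).  This family, in which the
two sides of a rectangle share one digit, is adapted from the
\(\eps\)-net lower bound of Pach and Tardos~\cite{PT2013}.

For \(\alpha,\beta\in\{0,1\}^d\), the \emph{cell} \((\alpha,\beta)\) is the
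interior of \(I(\alpha_1\cdots\alpha_d)\times I(\beta_d\cdots\beta_1)\),
and \(\alpha\) is its \emph{column}.  A rectangle of \(\cD\) either contains
a given cell or is disjoint from it.  If \(\alpha_k\ne\beta_k\), no
rectangle of level \(k\) contains the cell.  If \(\alpha_k=\beta_k\),
exactly one does, namely \(D_{k,w}\) with
\begin{equation}
               w=\alpha_1\cdots\alpha_k\,\beta_{k+1}\cdots\beta_d.
\label{eq:word}
\end{equation}
A cell is \emph{heavy} if it lies in at least \(d/2\) rectangles.  We need
a lower bound that survives when many columns are exempt from being
covered.

\begin{lemma}[Robust gap]
\label{lem:robust}
If \(A\subseteq\cD\) and \(|A|\le N/8\), then at least half of the columns
contain a heavy cell lying in no member of \(A\).
\end{lemma}

\begin{proof}
Let \(A_k\) be the set of members of \(A\) at level \(k\).  Pair the words
of \(\{0,1\}^d\) that differ only in position \(k\).  Let \(\pi_k\) swap a
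pair \(\{w,w'\}\) if \(D_{k,w}\) or \(D_{k,w'}\) belongs to \(A\), and fix
both words otherwise.  This permutation moves at most \(2|A_k|\) words.

Given \(\alpha\), put \(w^{(d)}=\alpha\) and \(w^{(k-1)}=\pi_k(w^{(k)})\)
for \(k=d,\ldots,1\), and let \(\beta=w^{(0)}\).  Since \(\pi_k\) affects
only position \(k\), the word \(w^{(k)}\) is the one in \eqref{eq:word}.
If \(\alpha_k=\beta_k\), then \(\pi_k\) fixes \(w^{(k)}\), so
\(D_{k,w^{(k)}}\notin A\).  Hence the cell \((\alpha,\beta)\) lies in no
member of \(A\).

For each \(k\), the map \(\alpha\mapsto w^{(k)}\) is a bijection.
Therefore at most \(2|A_k|\) choices of \(\alpha\) give
\(\alpha_k\ne\beta_k\).  Averaged over \(\alpha\), the number of positions
where \(\alpha\) and \(\beta\) differ is at most \(2|A|/2^d\le d/4\).  By
Markov's inequality, it is at most \(d/2\) for at least half of the
columns, and the corresponding cells are heavy.
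\end{proof}

The next lemma will supply the red points and verify (B2).

\begin{lemma}
\label{lem:cantor}
Let \(Z\) be a finite set of points, each lying in a cell.
\begin{enumerate}
\item[(a)] If a rectangle of \(\cD\) contains the midpoint of two points
of \(Z\), then it contains both points.
\item[(b)] If \(Z\) does not lie on a vertical line, then it has two points
with different abscissae such that every rectangle of \(\cD\) containing
both of them contains \(Z\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let the points have columns \(\alpha,\alpha'\), with longest
common prefix \(\sigma\).  If \(\alpha=\alpha'\), the abscissa of the
midpoint lies in \(I(\alpha)\).  Otherwise the two abscissae are interior
to different outer thirds of \(I(\sigma)\), and their average is in the
open middle third.  In either case, an interval \(I(\sigma')\) with
\(|\sigma'|\le d\) contains the average only if \(\sigma'\) is a prefix of
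\(\sigma\), and then it contains both abscissae.  The same argument applies
to the ordinates.

For (b), partition \(Z\) by the first digit on which its columns are not
all equal.  If all columns are equal, partition it by abscissa instead.
There are at least two classes.  Two points from different classes have
different abscissae, and every \(I(\sigma')\) with \(|\sigma'|\le d\)
containing these two abscissae contains all abscissae of \(Z\).  If all
cells meeting \(Z\) have the same word \(\beta\), any such pair works.

Otherwise, form a second partition using the first digit on which the words
\(\beta_d\cdots\beta_1\) are not all equal.  It suffices to find a pair
separated by both partitions.  Take \(z,z'\) separated by the first.  If
the second does not separate them, take \(z''\) from its other class.  The
first partition separates \(z''\) from \(z\) or from \(z'\), which gives
the required pair.
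\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose one rational blue point in each heavy cell, with all abscissae
distinct.  Let \(\cQ=\cD\).  For every pair of blue points lying in no
common rectangle, make its midpoint red.  Lemma~\ref{lem:cantor}(a) gives
(B1), and hence \(B\cap R=\varnothing\), since every blue point lies in a
rectangle.  If a set of blue points has a hull avoiding \(R\), then any two
of them share a rectangle, so Lemma~\ref{lem:cantor}(b) gives (B2).

Weight \(2/d\) on every rectangle shows \(\tau^*\le2^{d+1}\), while
Lemma~\ref{lem:robust} shows \(\tau>d2^d/8\).  The sieve of
Theorem~\ref{thm:realization} satisfies
\[
 \frac{\cc(P)}{\tc^*(P)}\ge\frac{d2^d/8}{6(2^{d+1}+1)}\ge\frac d{144}.
\]
It has \(n=2^{O(d)}\) vertices.  Moreover, \(n\) tends to infinity with
\(d\), because \(\cc(P)\) does.
\end{proof}

\section{The KMTV Transfer Theorem}
\label{sec:transfer}

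The following statement combines the connected-support transfer theorem and
the Cartesian cloning lemma of Elbassioni, Gajjala, and
Ray~\cite[Theorem~9 and Lemma~11]{EGR2026}.  The underlying framework is
due to KMTV~\cite{KMTV2011}, and NP-hardness comes from the Unique Games
theorem~\cite{OpenAI2026}.

\begin{theorem}[Transfer and cloning]
\label{thm:transfer}
Fix a strict CSP, called the seed, with an absorbing label and optimum
\(\kappa\).  Suppose its basic LP has a rational connected solution of
value \(L>0\), and fix \(1<\Gamma<\kappa/L\).  Given an unweighted strict
CSP with the same alphabet and label costs, and a rational \(t>0\), it is
NP-hard to distinguish optimum at most \(t\) from optimum greater than
\(\Gamma t\).

This holds even when the input assigns a parent in the seed to every
variable and every constraint, so that each constraint has the rule of its
parent, and the parents of its two variables form, in order, the scope of
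its parent.
\end{theorem}

To obtain this form, choose the transfer error \(\delta\) and the cloning
tolerance \(\eta\) in the two cited statements small enough that
\((\kappa-\delta)/(L+\delta+\eta)>\Gamma\).

\section{Hardness for Triangle and Convex Cover}
\label{sec:constant}

\subsection{The seed CSP}

Given \(C>1\), fix a rational \(p>0\) with \(1/(16p)>12C\).  Then fix
\(d\ge2\) with \((1-p)^{d/2}<p\), and take the family \(\cD\) of
Section~\ref{sec:gap}.  The labels are the subsets of \(\cD\), and the cost
of a label is its cardinality.  There is one variable \(v\) of weight
\(1/(N+1)\), and one variable \(h_\alpha\) of weight \(d/(N+1)\) for each
column \(\alpha\).  These weights sum to one.  Every heavy cell
\((\alpha,\beta)\) gives a constraint with scope \((v,h_\alpha)\) and rule
\[
 \cR_{\alpha,\beta}=\{(A,A'):\ \text{a member of \(A\) contains the cell
 \((\alpha,\beta)\), or }A'\ne\varnothing\}.
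\]
The label \(\cD\) is absorbing.  A feasible labeling either gives \(v\)
more than \(N/8\) rectangles or, by Lemma~\ref{lem:robust}, gives nonempty
labels to at least \(2^{d-1}\) column variables.  Since \(d2^{d-1}=N/2\),
\begin{equation}
                         \kappa\ge\frac N{8(N+1)}.
\label{eq:seed-optimum}
\end{equation}

\subsection{A connected LP solution}

As in the rectangle-hitting seed of~\cite[Section~7.1]{EGR2026}, we sample
independently and then couple the two ways of satisfying a constraint.  The
label of \(v\) includes each rectangle independently with probability
\(p\).  Fix a singleton label \(A_0\).  The label of each \(h_\alpha\) is
\(A_0\) with probability \(p\) and is empty otherwise.

Consider a heavy cell.  The probability \(\theta\) that the label \(A\) of
\(v\) misses it satisfies \(\theta\le(1-p)^{d/2}<p\).  Define the
distribution of its constraint by first sampling \(A\).  If \(A\) misses
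the cell, put \(A'=A_0\).  Otherwise put \(A'=A_0\) with probability
\((p-\theta)/(1-\theta)\in(0,1)\), and \(A'=\varnothing\) with the
remaining probability.  The pair \((A,A')\) always satisfies the rule and
has the prescribed marginals.

The support contains \((A,A_0)\) for every \(A\subseteq\cD\), and these
pairs are mutually adjacent.  Any other supported pair has the form
\((A,\varnothing)\) and is adjacent to \((A,A_0)\).  The solution is thus
rational and connected.  Its value is \(L=2pN/(N+1)\), so
\eqref{eq:seed-optimum} gives \(\kappa/L\ge1/(16p)>12C\).

\subsection{Geometric realization}

Apply Theorem~\ref{thm:transfer} with \(\Gamma=12C\).  We may assume that
the resulting instance has a constraint.  Let \(v_1,\ldots,v_a\) be its
variables with parent \(v\).  Give \(v_i\) a private \emph{block} of
candidates, consisting of the rectangles of \(\cD\) translated by
\((0,2i)\).  For each variable \(h\) with parent \(h_\alpha\), choose a
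rational \(x_h\) in the interior of \(I(\alpha)\), and add the candidate
segment \(\{x_h\}\times[0,2a+1]\).  We choose the numbers \(x_h\) distinct
and equally spaced within each interval.

A constraint with scope \((v_i,h)\) and parent cell \((\alpha,\beta)\)
becomes the blue point \((x_h,\,2i+y_\beta)\), where \(y_\beta\) is the
midpoint of \(I(\beta_d\cdots\beta_1)\).  This point lies in the translate
of the cell \((\alpha,\beta)\) in block \(i\).  The candidates containing
it are exactly the segment of \(h\) and the rectangles of block \(i\)
containing that translated cell.

A feasible labeling therefore gives a cover of the blue points of no
greater cost: take the rectangles named by the labels of the \(v_i\), and
the segments of the variables \(h\) with nonempty labels.  Conversely, a
cover gives a feasible labeling of equal cost, using \(A_0\) for each
selected segment.  So the minimum cover size \(\tau\) equals the optimum of
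the CSP instance.

It remains to place the red points.  Consider two blue points lying in no
common candidate.  Their abscissae differ, so the segment joining them
meets the vertical candidates in finitely many points.  It also has a
subsegment of positive length avoiding all rectangles.  If the points are
in different blocks, take a part lying between two consecutive blocks.  If
they are in the same block, take a neighborhood of the midpoint, using
Lemma~\ref{lem:cantor}(a) and the fact that the rectangles are closed.
Thus the segment contains a rational point outside all candidates.  We find
one by sorting the endpoints of its intersections with the candidates, and
color it red.

\begin{lemma}
\label{lem:csp-blocked}
These points and candidates form a blocked system.
\end{lemma}

\begin{proof}
Condition (B1) holds by construction.  Every blue point lies in a
candidate, so none is red.  Let \(Z\) be a set of blue points whose hull
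avoids the red points.  Then any two points of \(Z\) share a candidate.  If
\(Z\) lies on a vertical line, it is contained in a vertical candidate.

Suppose two points of \(Z\) belong to different blocks.  Points of
different blocks can share only a vertical candidate, so these two have the
same abscissa.  Every other point of \(Z\) is in a different block from one
of them, and hence has that abscissa too.  Consequently, if \(Z\) does not
lie on a vertical line, it lies in one block.  The two points given by
Lemma~\ref{lem:cantor}(b) then share a rectangle of this block, and that
rectangle contains \(Z\).  This proves (B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
The seed depends only on \(C\), so the blocked system is constructed in
polynomial time.  Its candidates are rectangles and segments.  Apply
Theorem~\ref{thm:realization}.  If \(\tau\le t\), then
\(\tc(P)\le6K(\tau+1)\le12Kt\), because \(\tau\ge1\).  If \(\tau>12Ct\),
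then \(\cc(P)\ge K\tau>C\cdot12Kt\).  Distinguishing these cases is NP-hard
by Theorem~\ref{thm:transfer}.
\end{proof}

\section{Logarithmic Hardness for Convex Cover}
\label{sec:log}

A fixed seed can give only a constant gap.  We now realize an arbitrary set
cover instance, losing a constant factor.  The candidates will have many
vertices, which is why this section does not apply to triangles.

\subsection{Cloning sets into lines}

Take a set cover instance \(A_1,\ldots,A_s\subseteq E\) with optimum
\(\kappa\ge1\).  By duplicating elements, assume that \(|E|\) is a power of
two, so that an element can be sampled uniformly with fair coins.  Put
\[
                  W=4s|E|,\qquad M=sW,\qquad Z=[W]\times[M].
\]
Let \(\cL\) consist of the \(2sM\) lines \(y=ax+b\) with \(a\in[s]\) and
integer \(b\in(-M,M]\).  The \(2M\) lines of slope \(a\) are the
\emph{clones} of \(A_a\).  Every point of \(Z\) lies on exactly one clone
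of each set, and every line contains at most \(W\) points of \(Z\).

Give each \(z\in Z\) an independent uniformly random parent \(e(z)\in E\).
For a line \(\ell\in\cL\) of slope \(a\), let
\[
                    S_\ell=\{z\in Z\cap\ell:\ e(z)\in A_a\}.
\]
Write \(\tau\) for the least number of sets \(S_\ell\) covering \(Z\).

Cartesian cloning would create a constraint for every combination of
clones.  Here we keep a random selection of the concurrent combinations.
Kumar, Arya, and Ramesh~\cite{KAR2000} earlier used random copies to prove
logarithmic hardness for abstract set systems with pairwise intersections
of size at most one.  We need the stronger property that the sets lie on
distinct lines in the plane.

\begin{lemma}[Random cloning]
\label{lem:random-cloning}
We always have \(\tau\le2M\kappa\).  With probability at least \(1/2\), we
also have \(\tau>M\kappa/2\).
\end{lemma}

\begin{proof}
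For the upper bound, take all clones of the sets in an optimal cover of
\(E\).

For the lower bound, fix \(\cF\subseteq\cL\) with \(|\cF|\le M\kappa/2\).
There are at most \(WM\kappa/2\) incidences between \(Z\) and \(\cF\).
Hence at least \(WM/2\) points of \(Z\) lie on fewer than \(\kappa\) lines
of \(\cF\).  For such a point \(z\), the parent sets of these lines miss
some element of \(E\).  If \(e(z)\) is that element, then \(z\) belongs to
no \(S_\ell\) with \(\ell\in\cF\).  By independence, the probability that
these sets cover \(Z\) is at most
\[
              (1-1/|E|)^{WM/2}\le\exp\bigl(-WM/(2|E|)\bigr)=\exp(-2sM).
\]
There are at most \(2^{2sM}\) choices of \(\cF\).  Since \(2sM\ge8\), the
union bound is less than \(1/2\).
\end{proof}

\subsection{Bending the lines}

A segment containing \(S_\ell\) may also contain other points of
\(Z\cap\ell\).  To exclude them, put
\[
 q=2M+W^2,\qquad \eps=\frac1{7q^3},\qquad
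 \varphi(x,y)=(x,\ y+\eps x^2).
\]
Let \(B=\varphi(Z)\).  The candidates are the polygons
\(Q_\ell=\conv\varphi(S_\ell)\) with \(S_\ell\ne\varnothing\).  For
\(z_1,z_2,z_3\in Z\), not necessarily distinct, define
\[
 r(z_1,z_2,z_3)=\frac{q^2\varphi(z_1)+q\varphi(z_2)+\varphi(z_3)}{q^2+q+1}.
\]

\begin{lemma}
\label{lem:bending}
If \(r(z_1,z_2,z_3)\in Q_\ell\), then \(z_1,z_2,z_3\in\ell\) and
\(z_1\in S_\ell\).
\end{lemma}

\begin{proof}
Let \(\ell\) have equation \(y=ax+b\).  Put \(g(x,y)=y-ax-b\) and
\(r=r(z_1,z_2,z_3)\).  For \(z=(x,y)\in Z\), the value \(g(z)\) is an
integer with \(|g(z)|\le2M\le q-1\), and
\[
                0\le g(\varphi(z))-g(z)=\eps x^2\le\frac1{7q^2}.
\]
In particular, \(|g|\le1/(7q^2)\) on \(Q_\ell\).  Suppose some \(z_i\) is
not on \(\ell\).  Then \(q^2g(z_1)+qg(z_2)+g(z_3)\) is a nonzero integer,
because its first nonzero term exceeds the sum of the later terms in
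absolute value.  Therefore
\[
                  |g(r)|\ge\frac1{3q^2}-\frac1{7q^2}>\frac1{7q^2},
\]
and \(r\notin Q_\ell\).

Next suppose that all three points lie on \(\ell\), but
\(z_1=(x_1,y_1)\notin S_\ell\).  The affine function
\(\psi(x,y)=g(x,y)-\eps(2x_1x-x_1^2)\) satisfies
\[
            \psi(\varphi(z))=\eps(x-x_1)^2\qquad\text{for }z=(x,y)\in\ell.
\]
The points of \(S_\ell\) have integer abscissae different from \(x_1\), so
\(\psi\ge\eps\) on \(Q_\ell\).  On the other hand,
\[
          \psi(r)\le\eps W^2\,\frac{q+1}{q^2+q+1}<\frac{\eps W^2}q\le\eps.
\]
Again \(r\notin Q_\ell\).
\end{proof}

Taking \(z_1=z_2=z_3\) shows that \(Q_\ell\cap B=\varphi(S_\ell)\).  Hence
the least number of candidates covering \(B\) is \(\tau\).

Call a set of two or three points of \(Z\) \emph{forbidden} if it is
contained in no \(S_\ell\).  List each forbidden set as \(z_1,z_2,z_3\),
repeating the last point if there are only two.  If the set lies on a line
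\(\ell\in\cL\), this line is unique, and we choose the order so that
\(z_1\notin S_\ell\).  Let \(R\) consist of the points \(r(z_1,z_2,z_3)\)
obtained in this way.

\begin{lemma}
\label{lem:line-blocked}
The sets \(B,R\) and the candidates \(Q_\ell\) form a blocked system.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bending} and the chosen orders give (B1).  Every blue point
lies in a candidate, so \(B\cap R=\varnothing\), and (B2) holds for sets of
at most one point.

Let \(Z'\subseteq Z\) contain distinct points \(z,z'\), and suppose that
\(\conv\varphi(Z')\) avoids \(R\).  Then \(Z'\) has no forbidden subset.
For every \(z''\in Z'\), the set \(\{z,z',z''\}\) is therefore contained in
some \(S_\ell\).  The line \(\ell\) is determined by \(z\) and \(z'\), so
it is the same for all \(z''\).  Thus \(\varphi(Z')\subseteq Q_\ell\).
\end{proof}

\subsection{Hardness proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
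Take an instance and an integer \(t\) from Theorem~\ref{thm:set-cover}.
Let \(\nu\) be its value of \(s+|E|\) before duplicating elements.  We may
assume \(c_0\ln\nu\ge6\), since smaller instances can be solved directly.

Construct the blocked system of Lemma~\ref{lem:line-blocked} and apply
Theorem~\ref{thm:realization}.  This takes randomized polynomial time.  As
\(|B|+|R|\le|Z|+|Z|^3\), the sieve \(P\) has \(n\le\nu^{c_1}\) vertices for
an absolute constant \(c_1\).  Put \(c=c_0/(6c_1)\) and
\[
                        t'=\tfrac12KMt\,c_0\ln\nu.
\]

If \(\kappa\le t\), Lemma~\ref{lem:random-cloning} gives
\(\cc(P)\le K(2Mt+1)\le3KMt\) for every random choice.  An algorithm with
ratio \(\max\{1,c\ln n\}\le(c_0\ln\nu)/6\) then returns at most \(t'\)
pieces.  If \(\kappa>c_0t\ln\nu\), then with probability at least \(1/2\)
we have \(\cc(P)>KM\kappa/2>t'\), and the algorithm returns more than
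\(t'\) pieces.

Comparing the output with \(t'\) thus solves an NP-hard problem with no
error on YES instances, so \(\mathrm{NP}\subseteq\mathrm{coRP}\).  By
self-reducibility of satisfiability, this also gives
\(\mathrm{NP}=\mathrm{RP}\), and hence \(\mathrm{NP}=\mathrm{ZPP}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polyhedra}]
Let \(P\) be a sieve with outer square \(P_0\), and form
\[
                  \Pi=(P_0\times[0,1])\cup(P\times[1,2]).
\]
This is a box with square pits in its top face.  It is homeomorphic to a
ball and has \(O(n)\) vertices.  A convex cover of \(P\) gives one of
\(\Pi\) with one more piece, by taking prisms and the bottom slab.  Slicing
a convex cover of \(\Pi\) at height two gives a convex cover of \(P\) of no
greater size.  An approximation ratio \(\alpha\) for \(\Pi\) therefore
gives ratio \(2\alpha\) for \(P\), and Theorem~\ref{thm:log} applies.
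\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Together with the algorithm of Eidenbenz and Widmayer,
Theorem~\ref{thm:log} shows that the approximation threshold of convex
cover for polygons with holes is \(\Theta(\log n)\), unless
\(\mathrm{NP}=\mathrm{ZPP}\).  In view of the constant factor for simple
polygons, the logarithm is caused by the holes.

Three questions remain.  The first is whether the logarithmic bound holds
assuming only \(\mathrm P\ne\mathrm{NP}\); the choice of parents in
Lemma~\ref{lem:random-cloning} is our only random step.  The second is
whether triangle cover is hard within \(\Omega(\log n)\), matching its
integrality gap.  The third is whether covering an orthogonal polygon by
axis-parallel rectangles has a constant-factor approximation.  Our
realization does not address it, because Lemma~\ref{lem:flatten} tilts the
candidates.

\paragraph*{Use of generative AI.}
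The results and text of this paper were produced by an AI system.  The
proofs have not been independently refereed.

\end{document}
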